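# A Short Normalization Proof for Lax Modal Lambda Calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lax modal lambda calculi are typed lambda calculi for strong functors, strong pointed functors, strong semimonads and strong monads. Valliappan proved that they normalize by building a possible-world model for each calculus and relating it to the syntax by a logical relation. In this article, we prove the same theorem with one induction on types and one on terms. We use a predicate on terms that tests a computation against a single continuation, in a stack-free variant of Lindley and Stark's ⊤⊤-lifting. The proof is constructive and covers all four calculi at once. We also recover the completeness and inadmissibility results, and show that one model is complete for all four calculi.

## 1 Introduction

The lax modality $\Diamond$ of propositional lax logic [2, 6] is governed by three axioms:

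$$\mathsf S: A\times\Diamond B\to\Diamond(A\times B)\qquad \mathsf R: A\to\Diamond A\qquad \mathsf J:\Diamond\Diamond A\to\Diamond A$$

The proofs of this logic are the terms of Moggi's monadic metalanguage $\lambda_{\mathrm{ML}}$ [10]. Valliappan [12] introduced three further calculi, $\lambda_{\mathrm{SL}}$, $\lambda_{\mathrm{SRL}}$ and $\lambda_{\mathrm{SJL}}$, which keep $\mathsf S$ and give up one or both of the other axioms. The main theorem of [12] says that every term of these four calculi is provably equal to an η-long normal form. Completeness and inadmissibility results follow from it.

The obstacle to a direct proof is that eliminating $\Diamond A$ produces a term of an unrelated type $\Diamond B$, so the eliminators do not support a definition by recursion on types in the way that application does. Two ways around this obstacle are relevant here.

1. *Normalization by Evaluation* (NbE), used in [12], interprets terms in presheaves over a frame of contexts. Each calculus gets its own accessibility relation, whose coherence laws must be verified. An evaluator and read-back functions then compute a normal form, and a logical relation shows that it equals the original term.
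2. *⊤⊤-lifting*, used by Lindley and Stark [9] to prove strong normalization of $\lambda_{\mathrm{ML}}$, tests a computation against stacks of continuations. It needs auxiliary inductions on the lengths of stacks and of reduction sequences.

Our first objective is a proof that needs none of this machinery. We observe that in each calculus, two consecutive continuations can be merged into one by a single equation. It therefore suffices to test a computation against one continuation. Each modal case of the proof then consists of applying one equation and unfolding one definition. After recalling the calculi (Section 2), we give the whole proof in Section 3. It relies on no earlier normalization result.

Our second objective is to show that nothing is lost by leaving out the models. Section 4 derives completeness, uniqueness of normal forms and inadmissibility, using one model in place of four and no further logical relation. The normalization proof does not depend on that section.

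## 2 Overview of the calculi

*Syntax.* Types are given by $A,B ::= \iota \mid 1 \mid A\times B \mid A\to B \mid \Diamond A$. Every variable carries a type, there are infinitely many variables of each type, and terms are well-typed and taken up to renaming of bound variables. Thus $\Gamma\vdash t:A$ means that $t$ has type $A$ and that its free variables are listed in $\Gamma$.

All four calculi have the terms $x$, $()$, $\langle t,u\rangle$, $\pi_1t$, $\pi_2t$, $\lambda x.t$ and $t\,u$ of the simply typed lambda calculus (STLC). They differ in their modal constructs, where $x:A$.

| Construct | Premises | Available in |
|---|---|---|
| $\mathsf{return}\ t:\Diamond A$ | $t:A$ | $\lambda_{\mathrm{SRL}},\ \lambda_{\mathrm{ML}}$ |
| $\mathsf{letmap}\ x=t\ \mathsf{in}\ u:\Diamond B$ | $t:\Diamond A,\ u:B$ | $\lambda_{\mathrm{SL}},\ \lambda_{\mathrm{SRL}},\ \lambda_{\mathrm{SJL}}$ |
| $\mathsf{let}\ x=t\ \mathsf{in}\ u:\Diamond B$ | $t:\Diamond A,\ u:\Diamond B$ | $\lambda_{\mathrm{SJL}},\ \lambda_{\mathrm{ML}}$ |

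We fix one calculus throughout, and omit any clause that mentions a construct it lacks. The letter $E$ stands for $\mathsf{letmap}$ or $\mathsf{let}$. A *continuation on* $\Diamond A$ is an expression

$$K=(E\ y=[\,]\ \mathsf{in}\ v)\qquad\text{with } y:A,$$

and $K[t]$ is the term $E\ y=t\ \mathsf{in}\ v$. The result type of $K$ is arbitrary.

*Equations.* The judgment $\Gamma\vdash t\approx u:A$ is the congruence generated by the following rules, read as equations between terms in context. Here $K=(E\ y=[\,]\ \mathsf{in}\ v)$. The variable $x$ is fresh for $t$ in the η-rules, and fresh for $K$ in (map) and (let).

$$
\begin{array}{ll}
(\beta) & (\lambda x.t)\,u\ \triangleright\ t[u/x]\qquad \pi_j\langle t_1,t_2\rangle\ \triangleright\ t_j\\[3pt]
(\eta) & t\ \triangleright\ ()\qquad t\ \triangleright\ \langle\pi_1t,\pi_2t\rangle\qquad t\ \triangleright\ \lambda x.\,t\,x\qquad\text{(at the appropriate types)}\\[3pt]
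(\Diamond\eta) & t\ \triangleright\ \mathsf{letmap}\ x=t\ \mathsf{in}\ x\qquad(\text{in }\lambda_{\mathrm{ML}}:\ \ t\ \triangleright\ \mathsf{let}\ x=t\ \mathsf{in}\ \mathsf{return}\ x)\\[3pt]
(\mathrm{ret}) & K[\mathsf{return}\ t]\ \triangleright\ v[t/y]\ \text{ if }E=\mathsf{let},\qquad K[\mathsf{return}\ t]\ \triangleright\ \mathsf{return}\ v[t/y]\ \text{ if }E=\mathsf{letmap}\\[3pt]
(\mathrm{map}) & K[\mathsf{letmap}\ x=t\ \mathsf{in}\ u]\ \triangleright\ E\ x=t\ \mathsf{in}\ v[u/y]\\[3pt]
(\mathrm{let}) & K[\mathsf{let}\ x=t\ \mathsf{in}\ u]\ \triangleright\ \mathsf{let}\ x=t\ \mathsf{in}\ K[u]
\end{array}
$$

These are exactly the equations of [12], regrouped. In the names used there:

- (ret) is $\beta$ of $\lambda_{\mathrm{ML}}$ and $\beta_2$ of $\lambda_{\mathrm{SRL}}$;
- (map) is $\beta$ of $\lambda_{\mathrm{SL}}$, $\beta_1$ of $\lambda_{\mathrm{SRL}}$, and $\beta_1,\beta_2$ of $\lambda_{\mathrm{SJL}}$;
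- (let) is *ass* of $\lambda_{\mathrm{ML}}$, and *com* and *ass* of $\lambda_{\mathrm{SJL}}$.

We write $t\leadsto u$ when $u$ arises from $t$ by zero or more left-to-right applications of the rules to subterms. No rule introduces a free variable, so such a sequence stays inside any context that types its first term. Hence

$$\Gamma\vdash t:A\ \text{ and }\ t\leadsto u\qquad\text{imply}\qquad\Gamma\vdash t\approx u:A.\tag{1}$$

This fact lets us ignore contexts in the normalization proof.

*Normal forms.* As in [12], neutral terms $n$ and normal forms $m$ are the well-typed terms of the following grammar:

$$
\begin{aligned}
n&::=x\mid\pi_j\,n\mid n\,m\\
m&::=n\ \text{(at type $\iota$ only)}\mid()\mid\langle m,m\rangle\mid\lambda x.m\mid\mathsf{return}\ m\mid E\ x=n\ \mathsf{in}\ m
\end{aligned}
$$

## 3 Normalization

Let $\mathcal N$ be the set of terms $t$ such that $t\leadsto m$ for some normal form $m$. We show that every term lies in $\mathcal N$, using Tait's method [11].

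**Definition 1 (Computable terms).** The set $\mathcal C_A$ of *computable* terms of type $A$ is defined by recursion on $A$:

$$
\begin{array}{lcl}
t\in\mathcal C_\iota&\text{iff}&t\in\mathcal N\\
t\in\mathcal C_1&&\text{always}\\
t\in\mathcal C_{A\times B}&\text{iff}&\pi_1t\in\mathcal C_A\text{ and }\pi_2t\in\mathcal C_B\\
t\in\mathcal C_{A\to B}&\text{iff}&t\,a\in\mathcal C_B\text{ for all }a\in\mathcal C_A\\
t\in\mathcal C_{\Diamond A}&\text{iff}&K[t]\in\mathcal N\text{ for all safe continuations }K\text{ on }\Diamond A
\end{array}
$$

Here $K=(E\ y=[\,]\ \mathsf{in}\ v)$ is *safe* when $v[a/y]\in\mathcal N$ for all $a\in\mathcal C_A$.

The last clause mentions only $\mathcal C_A$ and the fixed set $\mathcal N$. The recursion is therefore well-founded, whatever the result type of $K$.

**Lemma 2 (Properties of computability).** *For every type $A$:*

- *(a) if $t\leadsto t'$ and $t'\in\mathcal C_A$, then $t\in\mathcal C_A$;*
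- *(b) every neutral term of type $A$, in particular every variable, is in $\mathcal C_A$;*
- *(c) $\mathcal C_A\subseteq\mathcal N$.*

*Proof.* By induction on the type. Property (a) follows because $\mathcal N$ has the same closure property, and $t\leadsto t'$ implies $\pi_jt\leadsto\pi_jt'$, $t\,a\leadsto t'a$ and $K[t]\leadsto K[t']$. Properties (b) and (c) are immediate at $\iota$, and hold at $1$ because $t\leadsto()$. In the remaining cases, $n$ is neutral and $t$ is computable.

*Case $A\times B$.* The projections of $n$ are neutral and so computable, which gives (b). For (c), we have $t\leadsto\langle\pi_1t,\pi_2t\rangle$, and both components are computable and so in $\mathcal N$.

*Case $A\to B$.* If $a\in\mathcal C_A$, then $a\leadsto m$ for a normal form $m$. Then $n\,a\leadsto n\,m\in\mathcal C_B$, so $n\,a\in\mathcal C_B$, which gives (b). For (c), take a fresh $x:A$. Since $x\in\mathcal C_A$, we have $t\,x\in\mathcal C_B\subseteq\mathcal N$. Hence $t\leadsto\lambda x.\,t\,x\in\mathcal N$.

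*Case $\Diamond A$.* Let $K=(E\ y=[\,]\ \mathsf{in}\ v)$ be safe. Since $y\in\mathcal C_A$, we have $v\leadsto m$ for a normal form $m$. Then $K[n]\leadsto E\ y=n\ \mathsf{in}\ m$, which is normal, and this gives (b). For (c), the rule $(\Diamond\eta)$ gives $t\leadsto K_0[t]$, where $K_0$ has body $x$ or $\mathsf{return}\ x$. This continuation is safe because $\mathcal C_A\subseteq\mathcal N$. Hence $K_0[t]\in\mathcal N$. ∎

**Lemma 3 (Fundamental lemma).** *If $\sigma$ substitutes computable terms for finitely many variables, then $r\sigma$ is computable for every term $r$.*

*Proof.* By induction on $r$, for all $\sigma$. A variable is either replaced by a computable term or covered by Lemma 2(b). Unit, projections and applications are covered by Definition 1, and pairs by $(\beta)$ and Lemma 2(a).

For immediate subterms $t,u$ of $r$, write $t'=t\sigma$ and $u'=u\sigma$. If $r$ binds $x:A$ in $u$, we choose $x$ fresh. The induction hypothesis for $\sigma$ extended by $a/x$ then says

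$$u'[a/x]\text{ is computable for all }a\in\mathcal C_A.\tag{2}$$

This settles $r=\lambda x.u$, by $(\beta)$ and Lemma 2(a).

In the modal cases, $r$ has a type $\Diamond B$ and $t'$ is computable. We take a safe $K=(E\ y=[\,]\ \mathsf{in}\ v)$ on $\Diamond B$, with $x$ fresh for $K$, and show that $K[r\sigma]\in\mathcal N$.

*Case $r=\mathsf{return}\ t$.* By (ret), $K[r\sigma]$ rewrites to $v[t'/y]$ or to $\mathsf{return}\ v[t'/y]$. Since $K$ is safe, $v[t'/y]\in\mathcal N$, and so either result is in $\mathcal N$.

*Case $r=\mathsf{letmap}\ x=t\ \mathsf{in}\ u$.* By (map), $K[r\sigma]\leadsto K'[t']$, where $K'=(E\ x=[\,]\ \mathsf{in}\ v[u'/y])$. For $a\in\mathcal C_A$, (2) and the safety of $K$ give

$$v[u'/y][a/x]=v[\,u'[a/x]/y\,]\in\mathcal N.$$

So $K'$ is safe, and $K'[t']\in\mathcal N$.

*Case $r=\mathsf{let}\ x=t\ \mathsf{in}\ u$.* By (let), $K[r\sigma]\leadsto K'[t']$, where $K'=(\mathsf{let}\ x=[\,]\ \mathsf{in}\ K[u'])$. For $a\in\mathcal C_A$, (2) and the safety of $K$ give

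$$K[u'][a/x]=K[\,u'[a/x]\,]\in\mathcal N.$$

So $K'$ is safe, and $K'[t']\in\mathcal N$. ∎

**Theorem 4 (Normalization).** *In each of $\lambda_{\mathrm{SL}}$, $\lambda_{\mathrm{SRL}}$, $\lambda_{\mathrm{SJL}}$ and $\lambda_{\mathrm{ML}}$, every term $\Gamma\vdash t:A$ has a normal form $\Gamma\vdash m:A$ with $\Gamma\vdash t\approx m:A$. Moreover, $t\leadsto m$.*

*Proof.* By Lemma 3 with the empty substitution, $t$ is computable. By Lemma 2(c), $t\leadsto m$ for a normal form $m$. Now apply (1). ∎

The argument is constructive, so it computes $m$ from $t$.

## 4 Completeness and inadmissibility results

We now derive the corollaries drawn in [12]. To keep the article self-contained, we restate the possible-world semantics given there and reprove its soundness.

### 4.1 Proof-relevant possible-world semantics

A *frame* has a category of worlds, with composition $i;j$ in diagrammatic order, and sets $R(w,w_1)$ of *steps*. Each step $s\in R(w,w_1)$ has an arrow $\bar s:w\to w_1$. Each arrow $i:w\to w'$ further determines a world $w_1'$, a step $s\cdot i\in R(w',w_1')$ and an arrow $i/s:w_1\to w_1'$. These are the operations *incl* and *factor* of [12]. The laws are as follows.

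- **(S)** Every frame satisfies $s\cdot\mathrm{id}=s$, $\ \mathrm{id}/s=\mathrm{id}$, $\ s\cdot(i;j)=(s\cdot i)\cdot j$, $\ (i;j)/s=(i/s);(j/(s\cdot i))$ and $i;\overline{s\cdot i}=\bar s;(i/s)$.
- **(R)** A frame for a calculus with $\mathsf{return}$ has steps $\varepsilon\in R(w,w)$ with $\varepsilon\cdot i=\varepsilon$, $\ i/\varepsilon=i$ and $\bar\varepsilon=\mathrm{id}$.
- **(J)** A frame for a calculus with $\mathsf{let}$ has an associative product $ss'$ of consecutive steps, with $(ss')\cdot i=(s\cdot i)(s'\cdot(i/s))$, $\ i/(ss')=(i/s)/s'$ and $\overline{ss'}=\bar s;\overline{s'}$.
- A frame for $\lambda_{\mathrm{ML}}$ also satisfies $\varepsilon s=s=s\varepsilon$.

A *model* is a frame together with a covariant presheaf $[\![\iota]\!]$. We write $a\cdot i$ for the action of a presheaf. The STLC fragment is interpreted by the cartesian closed structure of presheaves. In particular, an element of $[\![A\to B]\!]_w$ is a natural family $f(i,a)$, indexed by $i:w\to w'$ and $a\in[\![A]\!]_{w'}$.

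An element of $[\![\Diamond A]\!]_w$ is a pair $(s,a)$ with $s\in R(w,w_1)$ and $a\in[\![A]\!]_{w_1}$. The action is $(s,a)\cdot i=(s\cdot i,\ a\cdot(i/s))$, which is functorial by (S). Put

$$s\star_{\mathsf{letmap}}b=(s,b)\qquad\qquad s\star_{\mathsf{let}}(s',c)=(ss',c).$$

The modal constructs are interpreted by

$$[\![\mathsf{return}\ t]\!]\gamma=(\varepsilon,[\![t]\!]\gamma)\qquad [\![E\ x=t\ \mathsf{in}\ u]\!]\gamma=s\star_E b,\tag{3}$$

where $(s,a)=[\![t]\!]\gamma$ and $b=[\![u]\!](\gamma\cdot\bar s,a)$.

**Proposition 5 (Soundness).** *In every model, $\Gamma\vdash t\approx u:A$ implies $[\![t]\!]=[\![u]\!]$.*

*Proof.* We first check by induction that each $[\![t]\!]$ is natural. For $\mathsf{return}$ this is (R). For $E$, replace $\gamma$ by $\gamma\cdot i$ in (3). Then $(s,a)$ becomes $(s\cdot i,a\cdot(i/s))$. By the last law of (S), the environment of $u$ is transported along $i/s$, so $b$ becomes $b\cdot(i/s)$. Finally $(s\cdot i)\star_E(b\cdot(i/s))=(s\star_Eb)\cdot i$, by definition for $\mathsf{letmap}$ and by (J) for $\mathsf{let}$.

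The usual inductions on terms, using naturality under binders, show that unused variables do not affect values and that $[\![u[t/x]]\!]\gamma=[\![u]\!](\gamma,[\![t]\!]\gamma)$. The STLC equations then hold by cartesian closure. We check the modal equations, with $s,a,b$ as in (3).

- $(\Diamond\eta)$: The right side is $(s,a)$ or $(s\varepsilon,a)$, which equals $[\![t]\!]\gamma$.
- (ret): Since $\bar\varepsilon=\mathrm{id}$, the left side is $\varepsilon\star_Ec$ with $c=[\![v[t/y]]\!]\gamma$. This is $c$ for $\mathsf{let}$ and $(\varepsilon,c)$ for $\mathsf{letmap}$.
- (map): Both sides are $s\star_E[\![v]\!](\gamma\cdot\bar s,b)$.
- (let): Write $b=(s',b')$ and $c=[\![v]\!](\gamma\cdot\bar s\cdot\overline{s'},b')$. By (J), the two sides are $(ss')\star_Ec$ and $s\star_{\mathsf{let}}(s'\star_Ec)$. They agree by definition for $\mathsf{letmap}$ and by associativity for $\mathsf{let}$. ∎

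### 4.2 One model for all four calculi

A frame for $\lambda_{\mathrm{ML}}$ is also a frame for the other three calculi. We therefore need only one model $\mathcal U$, a variant of the NbE model of $\lambda_{\mathrm{ML}}$ in [12].

Its worlds are contexts, with variables identified by their positions, and its arrows are type-preserving renamings. A step from $\Gamma$ to $\Gamma,x_1:A_1,\dots,x_k:A_k$ is a list

$$s=(x_1\leftarrow e_1,\dots,x_k\leftarrow e_k),\qquad k\ge0,$$

where $e_j:\Diamond A_j$ is a $\lambda_{\mathrm{ML}}$-term over $\Gamma,x_1,\dots,x_{j-1}$. The step $\varepsilon$ is the empty list, the product is concatenation, and $\bar s$ is the inclusion. The renaming $i/s$ extends $i$ by the identity on the $k$ new variables, and $s\cdot i$ renames the entries accordingly. The frame laws hold because renaming is functorial and acts entry by entry.

Let $T_A$ be the presheaf of $\lambda_{\mathrm{ML}}$-terms of type $A$, not taken modulo $\approx$, and put $[\![\iota]\!]=T_\iota$. Following [3, 12], we define ${\uparrow}:T_A\to[\![A]\!]$ and ${\downarrow}:[\![A]\!]\to T_A$ by recursion on $A$. Both are the identity at $\iota$. At $1$, the map $\uparrow$ returns the unique element and $\downarrow$ returns $()$. The other clauses are

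$$
\begin{array}{lll}
A\times B:&{\uparrow}e=({\uparrow}(\pi_1e),{\uparrow}(\pi_2e))&{\downarrow}(a,b)=\langle{\downarrow}a,{\downarrow}b\rangle\\
A\to B:&({\uparrow}e)(i,a)={\uparrow}((e\cdot i)\ {\downarrow}a)&{\downarrow}f=\lambda x.\,{\downarrow}f(p,{\uparrow}x)\\
\Diamond A:&{\uparrow}e=((x\leftarrow e),{\uparrow}x)&{\downarrow}(s,a)=\mathsf{let}\ s\ \mathsf{in}\ \mathsf{return}\ {\downarrow}a
\end{array}
$$

Here $p:\Gamma\to(\Gamma,x:A)$ is the inclusion, and $\mathsf{let}\ s\ \mathsf{in}$ abbreviates one nested $\mathsf{let}$ for each entry of $s$.

Both maps are natural, by the same induction. Indeed, let $i^+$ extend $i$ by the identity on $x$. The induction hypothesis gives $({\uparrow}x)\cdot i^+={\uparrow}x$, and hence $f(p,{\uparrow}x)\cdot i^+=f(i;p,{\uparrow}x)=(f\cdot i)(p,{\uparrow}x)$. Everything else in the clauses is built from term constructs and natural maps at smaller types.

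Let $t^\circ$ be the $\lambda_{\mathrm{ML}}$-term obtained from $t$ by inserting $\mathsf{return}$ in front of the body of every $\mathsf{letmap}$ and changing that $\mathsf{letmap}$ to $\mathsf{let}$. On each calculus, this translation is injective:

- On $\lambda_{\mathrm{ML}}$, it is the identity.
- On $\lambda_{\mathrm{SL}}$ and $\lambda_{\mathrm{SRL}}$, every $\mathsf{let}$ in $t^\circ$ comes from a $\mathsf{letmap}$.
- On $\lambda_{\mathrm{SJL}}$, a $\mathsf{let}$ in $t^\circ$ comes from a $\mathsf{letmap}$ exactly when its body begins with $\mathsf{return}$.

**Lemma 6 (Reading back normal forms).** *Let $\gamma_\Gamma$ be the environment that assigns ${\uparrow}x$ to each $x$ in $\Gamma$. For neutral terms $n$ and normal forms $m$ over $\Gamma$, we have $[\![n]\!]\gamma_\Gamma={\uparrow}n^\circ$ and ${\downarrow}[\![m]\!]\gamma_\Gamma=m^\circ$.*

*Proof.* By simultaneous induction on $n$ and $m$. Naturality of $\uparrow$ gives $(\gamma_\Gamma\cdot p,{\uparrow}x)=\gamma_{\Gamma,x}$. Variables, projections, unit, pairs and neutral terms of type $\iota$ follow by unfolding. Next,

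$$
\begin{aligned}
[\![n\,m]\!]\gamma_\Gamma&=({\uparrow}n^\circ)(\mathrm{id},[\![m]\!]\gamma_\Gamma)={\uparrow}(n^\circ m^\circ),\\
{\downarrow}[\![\lambda x.m]\!]\gamma_\Gamma&=\lambda x.\,{\downarrow}[\![m]\!]\gamma_{\Gamma,x}=\lambda x.m^\circ,\\
{\downarrow}[\![\mathsf{return}\ m]\!]\gamma_\Gamma&={\downarrow}(\varepsilon,[\![m]\!]\gamma_\Gamma)=\mathsf{return}\ m^\circ.
\end{aligned}
$$

Finally, $E\ x=n\ \mathsf{in}\ m$ has the value $(x\leftarrow n^\circ)\star_Eb$, where $b=[\![m]\!]\gamma_{\Gamma,x}$ and ${\downarrow}b=m^\circ$. This reads back as $\mathsf{let}\ x=n^\circ\ \mathsf{in}\ \mathsf{return}\ m^\circ$ for $\mathsf{letmap}$, and as $\mathsf{let}\ x=n^\circ\ \mathsf{in}\ m^\circ$ for $\mathsf{let}$. ∎

**Corollary 7 (Completeness and uniqueness of normal forms).** *In any of the four calculi, let $\Gamma\vdash t,u:A$, and let $m\approx t$ and $m'\approx u$ be normal forms over $\Gamma$. The following are equivalent:*

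1. $\Gamma\vdash t\approx u:A$;
2. $[\![t]\!]=[\![u]\!]$ *in every model of the calculus;*
3. $[\![t]\!]=[\![u]\!]$ *in* $\mathcal U$;
4. $m=m'$.

*Proof.* Proposition 5 gives $1\Rightarrow2$, and the implications $2\Rightarrow3$ and $4\Rightarrow1$ are immediate. Given 3, Proposition 5 and Lemma 6 yield

$$m^\circ={\downarrow}[\![t]\!]\gamma_\Gamma={\downarrow}[\![u]\!]\gamma_\Gamma=(m')^\circ,$$

so $m=m'$ by injectivity. ∎

Theorem 4 always supplies $m$ and $m'$. Thus the semantics is complete and $\approx$ is decidable. By uniqueness, Theorem 4 computes the same normal forms as the algorithm of [12].

### 4.3 Inadmissibility

**Corollary 8 (Inadmissibility of the omitted axioms).** *No closed term of $\lambda_{\mathrm{SL}}$ or $\lambda_{\mathrm{SJL}}$ has type $\iota\to\Diamond\iota$. No closed term of $\lambda_{\mathrm{SL}}$ or $\lambda_{\mathrm{SRL}}$ has type $\Diamond\Diamond\iota\to\Diamond\iota$.*

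*Proof.* By Theorem 4, it suffices to exclude normal forms. In a context containing only base and modal types, the only neutral terms are variables.

Without $\mathsf{return}$, a closed normal form of type $\iota\to\Diamond\iota$ is $\lambda x.\,E\ y=n\ \mathsf{in}\ m$. Here $n$ has a modal type, but the only candidate is $x:\iota$.

Without $\mathsf{let}$, a closed normal form of type $\Diamond\Diamond\iota\to\Diamond\iota$ is $\lambda z.\,\mathsf{return}\ n$ or $\lambda z.\,\mathsf{letmap}\ y=z\ \mathsf{in}\ n$. Here $n$ has type $\iota$, but the only candidates are $z:\Diamond\Diamond\iota$ and $y:\Diamond\iota$. ∎

## 5 Related and further work

*Reducibility.* The work closest to our proof is that of Lindley and Stark [9], and the idea of defining computability at $\Diamond A$ through continuations is theirs. They show that every reduction sequence in $\lambda_{\mathrm{ML}}$ terminates, so they must allow for reassociation anywhere in a stack of continuations. Theorem 4 asks for only one path to an η-long form, and we may always merge the outermost two continuations. What we add is that a single continuation then suffices, uniformly for $\mathsf{letmap}$ and $\mathsf{let}$, with no auxiliary induction. We do not prove strong normalization, which is not part of the theorem of [12]. The non-modal cases of Section 3 are the standard ones from Tait's method [11].

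*Syntactic methods.* Benton, Bierman and de Paiva [2] normalize $\lambda_{\mathrm{ML}}$ by translation into a calculus with sums, and so rely on normalization for that calculus. Joachimski and Matthes [8] treat permutative conversions without computability predicates, and Watkins et al. [14] treat a monad by hereditary substitution. Both use nested inductions on types and terms. Our Lemmas 2 and 3 are each a single structural induction.

*Normalization by Evaluation.* The calculi, normal forms and semantics studied here are due to Valliappan [12], whose proof extends Coquand's [5] for STLC. The maps $\uparrow$ and $\downarrow$, and their use in proving completeness, go back to Berger and Schwichtenberg [3]. We apply them only to values of normal forms and their subterms, so a direct induction replaces the logical relation. Filinski [7] and Abel and Sattler [1] carry out NbE in a continuation monad with normal forms as answers. The last clause of Definition 1 can be read as a predicate counterpart of that monad. Recent work on cover semantics for modal logics [13] and on functors as modalities in a linear calculus [4] also obtains normalization by NbE.

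*Further work.* The results of [12] have been verified in Agda, whereas the proofs given here have not been mechanized. Like [12], we omit sum types, and we leave open whether the argument extends to their full η-law.

## References

1. A. Abel and C. Sattler. Normalization by evaluation for call-by-push-value and polarized lambda calculus. *PPDP*, 2019. arXiv:1902.06097.
2. P. N. Benton, G. M. Bierman and V. de Paiva. Computational types from a logical perspective. *Journal of Functional Programming* 8(2), 1998.
3. U. Berger and H. Schwichtenberg. An inverse of the evaluation functional for typed λ-calculus. *LICS*, 1991.
4. J.-P. Bernardy and A. Abel. Arbitrary functors as modalities in a linear calculus. arXiv:2610.23023, 2026.
5. C. Coquand. A formalised proof of the soundness and completeness of a simply typed lambda-calculus with explicit substitutions. *Higher-Order and Symbolic Computation* 15, 2002.
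6. M. Fairtlough and M. Mendler. Propositional lax logic. *Information and Computation* 137(1), 1997.
7. A. Filinski. Normalization by evaluation for the computational lambda-calculus. *TLCA*, 2001.
8. F. Joachimski and R. Matthes. Short proofs of normalization for the simply-typed λ-calculus, permutative conversions and Gödel's T. *Archive for Mathematical Logic* 42, 2003.
9. S. Lindley and I. Stark. Reducibility and ⊤⊤-lifting for computation types. *TLCA*, LNCS 3461, 262–277, 2005.
10. E. Moggi. Notions of computation and monads. *Information and Computation* 93(1), 1991.
11. W. W. Tait. Intensional interpretations of functionals of finite type I. *Journal of Symbolic Logic* 32(2), 1967.
12. N. Valliappan. Lax modal lambda calculi. *CSL*, LIPIcs 363, article 49, 2026. arXiv:2512.10779.
13. N. Valliappan. Cover semantics for intuitionistic modalities. *MFPS*, 2026. arXiv:2607.11352.
14. K. Watkins, I. Cervesato, F. Pfenning and D. Walker. A concurrent logical framework: the propositional fragment. *TYPES 2003*, LNCS 3085, 2004.
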